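\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\begin{document}

\title{A short proof that superposition by Flower snarks preserves normal
$5$-edge-colorability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge-coloring of a cubic graph is normal if the two ends of each edge
together see three or five colors. Sedlar and \v{S}krekovski proved that a
normal $5$-edge-coloring of a snark $G$ extends to the superpositions of $G$
along disjoint cycles by two standard supervertices and by Flower snarks with
two vertices at distance at least three removed. Their proof combines two kinds
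of colorings of superedges, an algorithm for assembling them, a reduction to the
Flower snarks $J_5$ and $J_7$, and a computer search. We give a short proof
which uses no computer. One kind of coloring is enough, the colorings are
assembled by the pigeonhole principle, and they are obtained in all Flower
snarks at once from walks on a hexagon. The proof gives a stronger statement:
for every cubic graph $Q$, each $Q$-coloring of $G$ extends to the
superposition. It also shows that one of the two hypotheses in the general
sufficient condition of Sedlar and \v{S}krekovski can be omitted.
\end{abstract}

\textit{Keywords:} normal edge-coloring; Petersen coloring; superposition;
Flower snark; $2$-factor.

\textit{AMS Subject Classification numbers:} 05C15, 05C70

\section{Introduction}

All graphs below are finite and simple. Given cubic graphs $G$ and $Q$, a
\emph{$Q$-coloring} of $G$ is a map $\phi:E(G)\to E(Q)$ which sends the three
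edges at each vertex of $G$ onto the three edges at some vertex of $Q$. The
notation $Q\prec G$ means that such a map exists. Jaeger \cite{Jaeger1988}
conjectured that $P_{10}\prec G$ for every bridgeless cubic graph $G$, where
$P_{10}$ is the Petersen graph. Counterexamples were found in 2026, see
\cite{Goedgebeur,Putman}. It is therefore natural to ask which constructions
preserve the existence of a $P_{10}$-coloring.

\paragraph{Normal colorings.}
For a proper edge-coloring $\sigma$ of a cubic graph, let $\sigma(v)$ be the set
of the three colors at a vertex $v$. The coloring is \emph{normal} if
$|\sigma(u)\cup\sigma(v)|\in\{3,5\}$ for each edge $uv$. Jaeger
\cite{Jaeger1985} showed that normal $5$-edge-colorings and $P_{10}$-colorings
are two descriptions of the same object. We recall the correspondence in
Section~\ref{Sec_prelim}.

\paragraph{Superpositioning snarks.}
By a \emph{snark} we mean a bridgeless cubic graph with no proper
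$3$-edge-coloring. Kochol's method of superposition \cite{Kochol1996} produces
new snarks by substituting larger pieces, called supervertices and superedges,
for vertices and edges. The superpositions studied here replace the vertices of
some disjoint cycles by one of two supervertices $A$ and $A'$, and the edges of
these cycles by superedges $H_{x,y}$, each obtained from a cubic graph $H$ by
removing two nonadjacent vertices $x$ and $y$. When $H$ is one of the Flower
snarks $J_r$ of Isaacs \cite{Isaacs}, this family contains the cyclically
$6$-edge-connected snarks of Kochol \cite{Kochol2002}. Its Berge--Fulkerson
colorings were studied by Liu, Hao and Zhang \cite{LHZ}.

\paragraph{Normal colorings of superpositioned snarks.}
Sedlar and \v{S}krekovski treated superedges made from the Petersen graph in
\cite{SS1,SS3}, and those made from Flower snarks in \cite{SS2}. The main result
of \cite{SS2} is the following.

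\begin{theorem}[\cite{SS2}]\label{Tm_SS}
Let $\tilde G$ be a superposition of a snark $G$ along an even subgraph, with
supervertices $A$ and $A'$ and with superedges of the form $(J_r)_{x,y}$, where
$d(x,y)\geq3$. If $G$ has a normal $5$-edge-coloring, then so does $\tilde G$.
\end{theorem}

The proof in \cite{SS2}, which is the only one known to us, introduces so-called
left and right colorings of superedges. It first shows that it suffices for
every superedge to be both ``doubly-left'' and ``doubly-right''. This is done by
an algorithm which groups consecutive superedges into blocks of one, two or
three, followed by a separate argument for $A'$. A reduction of H\"agglund and
Steffen \cite{HS} then leaves only $J_5$ and $J_7$, for which both properties
are verified by tables of $2$-factors found by computer.

We reprove Theorem~\ref{Tm_SS} in two steps, neither of which depends on earlier
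results. In Section~\ref{Sec_condition} we show that right colorings are not
needed. Both supervertices act on the types of left colorings as permutations of
a $3$-element set, and so the pigeonhole principle closes up the coloring around
a cycle. In Section~\ref{Sec_flower} we obtain the required $2$-factors of all
Flower snarks from walks on a hexagon. The Petersen graph plays no role in
either step, and the outcome is Theorem~\ref{Tm_main}, which holds for
$Q$-colorings with any $Q$.

Some ingredients are known. Coloring a superedge from a $2$-factor with two odd
cycles is an idea of \cite{SS2}, and so are the local patterns that we use at a
supervertex. The fact that every $2$-factor of $J_r$ consists of two odd cycles
which both meet every claw appears in the work of Fouquet, Thuillier and
Vanherpe \cite{FTV}; see also Abreu, Labbate and Sheehan \cite{ALS}. We do not
use this fact, but our walks are a way of encoding these $2$-factors so that
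their behavior at $x$ and $y$ can be prescribed.

\section{Preliminaries}\label{Sec_prelim}

Let $x$ and $y$ be nonadjacent vertices of a cubic graph $H$. The
\emph{superedge} $H_{x,y}$ arises by deleting $x$ and $y$ and keeping the six
edges at these vertices as \emph{semiedges}. Those which ended at $x$ are the
\emph{left} semiedges, and those which ended at $y$ are the \emph{right} ones.
Normal colorings and $Q$-colorings of a superedge are defined as for graphs,
with semiedges colored as well. The normality condition concerns only edges with
two ends.

Let $G$ be a cubic graph and $C$ an even subgraph of $G$, that is, a union of
vertex-disjoint cycles. Consider one of these cycles, $u_0u_1\cdots u_{g-1}u_0$,
with indices modulo $g$. Put $e_i=u_iu_{i+1}$ and let $f_i$ be the edge at $u_i$
outside $C$. Replace each $e_i$ by a superedge $\mathcal B_i$. Join the right
semiedges of $\mathcal B_{i-1}$ to the left semiedges of $\mathcal B_i$ by an
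arbitrary bijection, and call the three resulting edges the \emph{wires} at
$u_i$. Then insert one of the following two \emph{supervertices}
$\mathcal A_i$.
\begin{itemize}
\item $\mathcal A_i=A$: an arbitrary wire is subdivided by the vertex $u_i$,
which keeps its edge $f_i$.
\item $\mathcal A_i=A'$: in addition to this, each of the other two wires is
subdivided, and the two new vertices are joined by an edge, the \emph{rung}.
\end{itemize}
Doing this on every cycle of $C$ gives a cubic graph $\tilde G$, a
\emph{superposition of $G$ along $C$}. All choices, including that of the
superedge, may vary with $i$. We number the wires at $u_i$ by $1,2,3$ so that
$u_i$ lies on wire $1$, and every semiedge inherits the number of its wire. A
coloring of $G$ \emph{extends} to $\tilde G$ if some coloring of $\tilde G$ of
the same kind agrees with it on $E(G)\setminus E(C)$.

\paragraph{Normal colorings as Petersen colorings.}
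Represent the vertices of $P_{10}$ by the $3$-subsets of $\{1,\ldots,5\}$. Two
of them are adjacent if they have exactly one common element, which we call the
\emph{index} of the edge. Let $\sigma$ be a proper $5$-edge-coloring of a cubic
graph or of a superedge. At each vertex $v$, send the edge or semiedge of color
$i$ to the edge of index $i$ at the vertex $\sigma(v)$ of $P_{10}$. An edge $uv$
receives the same image from both ends precisely when $\sigma(u)$ and
$\sigma(v)$ are equal or adjacent, that is, when
$|\sigma(u)\cup\sigma(v)|\in\{3,5\}$. Hence a normal $5$-edge-coloring gives a
$P_{10}$-coloring. Conversely, taking indices turns a $P_{10}$-coloring into a
normal $5$-edge-coloring.

\section{A sufficient condition for extending a coloring to a superposition}
\label{Sec_condition}

\subsection{Transitions and flexible superedges}

Fix a cubic graph $Q$. The next definition is modeled on the left colorings of
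\cite{SS2}.

\begin{definition}
A pair $(j,k)\in\{1,2,3\}^2$ is a \emph{$Q$-transition} of a superedge if, for
every edge $c$ of $Q$ and all edges $p,q$ adjacent to $c$ (possibly $p=q$), the
superedge has a $Q$-coloring in which
\begin{itemize}
\item the left semiedge $j$ has color $c$ and the other two left semiedges have
color $p$;
\item the right semiedge $k$ has color $c$ and the other two right semiedges
have color $q$.
\end{itemize}
The superedge is \emph{$Q$-flexible} if for each $j$ there are at least two
values of $k$ such that $(j,k)$ is a $Q$-transition.
\end{definition}

\begin{theorem}\label{Tm_flexible}
Let $\tilde G$ be a superposition of a cubic graph $G$ along an even subgraph
$C$. If all its superedges are $Q$-flexible, then every $Q$-coloring $\phi$ of
$G$ extends to $\tilde G$.
\end{theorem}

\begin{proof}
The edges outside $C$ keep their colors, so each cycle $u_0\cdots u_{g-1}u_0$ of
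$C$ can be treated separately. Let $\pi_i$ be the transposition $(2\;3)$ if
$\mathcal A_i=A$, and the identity if $\mathcal A_i=A'$. We first choose a
transition $(j_i,k_i)$ of each $\mathcal B_i$ so that
\begin{equation}\label{For_match}
j_i=\pi_i(k_{i-1})\qquad\text{for every $i$ modulo $g$.}
\end{equation}
Since $\mathcal B_{g-1}$ has at least six transitions, two of them have the same
second entry, say $(j,k)$ and $(j',k)$. Put $k_{g-1}=k$. For $i=0,\ldots,g-2$ in
turn, define $j_i$ by (\ref{For_match}) and choose $k_i$ so that $(j_i,k_i)$ is
a transition of $\mathcal B_i$. There are at least two choices for $k_{g-2}$,
and they give different values of $j_{g-1}=\pi_{g-1}(k_{g-2})$. Any two
$2$-subsets of $\{1,2,3\}$ intersect, so we can arrange that
$j_{g-1}\in\{j,j'\}$. Then $(j_{g-1},k_{g-1})$ is a transition, as required.

Next we color the wires at $u_i$. The colors $a=\phi(e_{i-1})$, $b=\phi(e_i)$
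and $f=\phi(f_i)$ are the three edges at a vertex of $Q$. We use the appropriate
row of the following table, where triples are listed in the order of the wires.
\[
\begin{array}{|c|c|c||c|c|c|}\hline
\mathcal A_i & k_{i-1} & j_i & \text{right semiedges of }\mathcal B_{i-1} &
\text{left semiedges of }\mathcal B_i & \text{rung}\\ \hline\hline
A & 1 & 1 & (a,f,f) & (b,f,f) & \\
A & 2 & 3 & (b,a,b) & (a,a,b) & \\
A & 3 & 2 & (b,b,a) & (a,b,a) & \\ \hline
A' & 1 & 1 & (a,f,f) & (b,a,a) & b\\
A' & 2 & 2 & (b,a,b) & (a,b,a) & f\\
A' & 3 & 3 & (b,b,a) & (a,a,b) & f\\ \hline
\end{array}
\]
In every row, the two halves of an unsubdivided wire agree, and each vertex of
the supervertex sees $a$, $b$ and $f$. After this is done for all $i$, the left
semiedge $j_i$ and the right semiedge $k_i$ of $\mathcal B_i$ have color
$\phi(e_i)$. The other two left semiedges share a color adjacent to $\phi(e_i)$,
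and so do the other two right semiedges. As $(j_i,k_i)$ is a transition, these
six colors can be completed to a $Q$-coloring of $\mathcal B_i$.
\end{proof}

Transitions will come from $2$-factors. A $2$-factor of $H$ \emph{separates} $x$
from $y$ if it consists of two odd cycles, a cycle $C_x$ through $x$ and a cycle
$C_y$ through $y$.

\begin{lemma}\label{Lemma_factor}
If a $2$-factor of $H$ separates $x$ from $y$ and avoids the edges which become
the left semiedge $j$ and the right semiedge $k$, then $(j,k)$ is a
$Q$-transition of $H_{x,y}$ for every cubic graph $Q$.
\end{lemma}

\begin{proof}
Given $c$, $p$ and $q$, let $p'$ be the third edge at the common end of $c$ and
$p$, and let $q'$ be the third edge at the common end of $c$ and $q$. Give color
$c$ to all edges outside the $2$-factor. Starting at $x$, color $C_x$
alternately by $p,p'$, and starting at $y$, color $C_y$ alternately by $q,q'$.
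The cycles are odd, so both edges of $C_x$ at $x$ get $p$ and both edges of
$C_y$ at $y$ get $q$. Every other vertex sees $\{c,p,p'\}$ or $\{c,q,q'\}$.
\end{proof}

\subsection{The conditions of Sedlar and \v{S}krekovski}

This subsection is not needed for Theorem~\ref{Tm_SS}. Its purpose is to recover
the two general conditions of \cite{SS2} as well. Call a normal
$5$-edge-coloring of a superedge \emph{standard} if the corresponding
$P_{10}$-coloring sends all six semiedges to edges at the vertex $T=\{1,2,3\}$.
In this language, a superedge is \emph{doubly-left} if for each $j$ there are
two values of $k$ admitting a standard coloring of the following form. The left
semiedge $j$ and the right semiedge $k$ have color $3$, the other right
semiedges have color $2$, and the other left semiedges have color $1$ and are
the ends of a path $R$ colored alternately by $1,2$. A \emph{dock-right}
superedge has a standard coloring with $(3,2,2)$ on the left and $(3,3,3)$ on
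the right, subject to a further condition which we do not need.

\begin{corollary}\label{Cor_conditions}
A normal $5$-edge-coloring of $G$ extends to $\tilde G$ if all superedges are
doubly-left, and also if all superedges are dock-right.
\end{corollary}

\begin{proof}
We work with $P_{10}$-colorings. Permutations of $\{1,\ldots,5\}$ act
transitively on the ordered pairs of adjacent edges of $P_{10}$.

Take a coloring from the definition of doubly-left. Of the two ends of the edge
of index $1$ at $T$, only $T$ contains $2$, and the same holds with $1$ and $2$
interchanged. So, following $R$, we see that all its vertices have color set
$T$. Given $c$, $p$ and $q$, apply an automorphism of $P_{10}$ which takes the
edges of index $3$ and $2$ at $T$ to $c$ and $q$. The third edge or semiedge at
each vertex of $R$ now has color $c$, so $R$ may be recolored alternately by
$p,p'$, where $p'$ is as in Lemma~\ref{Lemma_factor}. Thus a doubly-left
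superedge is $P_{10}$-flexible, and Theorem~\ref{Tm_flexible} applies.

A dock-right superedge can be colored with $(c,p,p)$ on the left and $(c,c,c)$
on the right for any adjacent edges $c,p$ of $P_{10}$. With $a,b,f$ as in the
proof of Theorem~\ref{Tm_flexible}, give $\mathcal B_i$ the colors $(b,b,b)$ on
the right, so that $\mathcal B_{i-1}$ has $(a,a,a)$ there. On the left of
$\mathcal B_i$ use $(b,a,a)$ if $\mathcal A_i=A$. If $\mathcal A_i=A'$, use
$(b,f,f)$ and color the rung by $b$.
\end{proof}

In \cite{SS2}, the first of these two statements is proved under the additional
assumption that all superedges are doubly-right.

\section{Application to Flower snark superedges}\label{Sec_flower}

For odd $r\geq5$, the \emph{Flower snark} $J_r$ is built from disjoint claws
$K_0,\ldots,K_{r-1}$. Each claw has a \emph{center}, joined by three
\emph{spokes} to \emph{leaves} numbered $1,2,3$. The remaining edges are called
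\emph{links}. For $0\leq i\leq r-2$, leaf $s$ of $K_i$ is linked to leaf $s$ of
$K_{i+1}$, while leaf $\tau(s)$ of $K_{r-1}$ is linked to leaf $s$ of $K_0$,
where $\tau$ is a transposition. Indices of claws are read modulo $r$. After
renumbering the leaves, this description remains valid with any claw as $K_0$
and with either cyclic order of the claws.

A \emph{word} is an ordering $\omega=\omega(1)\omega(2)\omega(3)$ of the letters
$0,X,Y$. An \emph{$X$-move} exchanges the letters $0$ and $X$, and a
\emph{$Y$-move} exchanges $0$ and $Y$. The six words and the moves between them
form the hexagon
\[
0XY\;-\;X0Y\;-\;XY0\;-\;0YX\;-\;Y0X\;-\;YX0\;-\;0XY,
\]
on which even and odd permutations alternate. Since a hexagon has diameter
three, we have the following.

\begin{observation}\label{Obs_hexagon}
Two words of the same parity are joined by a walk of any even length
$\ell\geq2$, and two words of opposite parity by a walk of any odd length
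$\ell\geq3$.
\end{observation}

Suppose that $\omega_{i+1}$ arises from $\omega_i$ by a $Z$-move, where
$Z\in\{X,Y\}$. This step \emph{labels} the edges at leaf $s$ of $K_i$, for
$s=1,2,3$, as follows. The link towards $K_{i-1}$ gets $\omega_i(s)$ and the
link towards $K_{i+1}$ gets $\omega_{i+1}(s)$. The spoke gets $0$ if these two
letters are equal, and $Z$ otherwise.

\begin{lemma}\label{Lemma_walk}
Let $\omega_0,\ldots,\omega_{m+1}$ be a walk on the hexagon with
$0\leq m\leq(r-1)/2$. The labels which it gives at $K_0,\ldots,K_m$ can be
extended to $J_r$ so that the edges labeled $X$ and the edges labeled $Y$ form
two odd cycles which constitute a $2$-factor.
\end{lemma}

\begin{proof}
Put $\omega_r=\omega_0\circ\tau$. As $r$ is odd and $\tau$ is a transposition,
the parities of $\omega_{m+1}$ and $\omega_r$ differ exactly when $r-m-1$ is
odd. Also $r-m-1\geq2$, so Observation~\ref{Obs_hexagon} lets us continue the
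walk to $\omega_0,\ldots,\omega_r$. Its steps label all of $J_r$, and each link
gets the same label from both ends.

Every vertex has one edge labeled $0$, and its other two edges are both labeled
$X$ or both labeled $Y$. The edges labeled $X$ include exactly one link between
any two consecutive claws, and inside each claw these links are joined by a path
on one or three vertices. So they form a single cycle, whose length is a sum of
$r$ odd numbers. The same applies to $Y$.
\end{proof}

\begin{proposition}\label{Prop_flower}
Let $x,y$ be vertices of $J_r$ with $d(x,y)\geq3$, and let $h$ be an edge at
$x$. For at least two edges $h'$ at $y$, there is a $2$-factor of $J_r$ which
separates $x$ from $y$ and avoids $h$ and $h'$.
\end{proposition}

\begin{proof}
The vertices $x$ and $y$ lie in different claws, so we may assume that
$x\in K_0$ and $y\in K_m$ with $1\leq m\leq(r-1)/2$. By Lemma~\ref{Lemma_walk},
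we need a walk $\omega_0,\ldots,\omega_{m+1}$ which gives the labels $0,X,X$ at
$x$ and $0,Y,Y$ at $y$, with $0$ on $h$ and $h'$. The labeling rule shows that
this holds at $x$ if $\omega_1(s)=\alpha$ and the first move is as in the upper
part of the table below. It holds at $y$ if $\omega_m(t)=\beta$ and the last
move is as in the lower part.
\[
\begin{array}{|l|l||c|c|}\hline
x & h & \alpha & \text{move between }\omega_0\text{ and }\omega_1\\ \hline
\text{center} & \text{spoke to leaf }s & Y & X\\
\text{leaf }s & \text{spoke} & X & Y\\
\text{leaf }s & \text{link towards }K_{r-1} & X & X\\
\text{leaf }s & \text{link towards }K_1 & 0 & X\\ \hline\hline
y & h' & \beta & \text{move between }\omega_m\text{ and }\omega_{m+1}\\ \hline
\text{center} & \text{spoke to leaf }t & X & Y\\
\text{leaf }t & \text{spoke} & Y & X\\
\text{leaf }t & \text{link towards }K_{m+1} & Y & Y\\ \hline
\end{array}
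\]
The edge $h$ determines $s$ and $\alpha$. If $y$ is a leaf, the last two rows
offer two edges $h'$. If $y$ is a center, we take for $h'$ the two spokes with
$t\neq s$. Either move can be applied to any word, so it remains to find a walk
$\omega_1,\ldots,\omega_m$ with
\[
\omega_1(s)=\alpha\qquad\text{and}\qquad\omega_m(t)=\beta .
\]

\noindent\textbf{Case 1:} $m\geq3$. Take any $\omega_1$ with
$\omega_1(s)=\alpha$. The two words with $\beta$ in position $t$ have opposite
parities, so by Observation~\ref{Obs_hexagon} one of them can be reached in
$m-1$ moves.

\medskip\noindent\textbf{Case 2:} $m\leq2$ and $\alpha\neq\beta$. Here
$s\neq t$. If $y$ is a center, this is our choice of $t$. If $y$ is a leaf, then
$\alpha\neq Y$, so $x$ is a leaf too, and $s=t$ would give $d(x,y)\leq2$. Take
$\omega_1$ with $\alpha$ in position $s$ and $\beta$ in position $t$. If $m=2$,
make the move which leaves $\beta$ in place.

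\medskip\noindent\textbf{Case 3:} $m\leq2$ and $\alpha=\beta$. By the table, one
of $x,y$ is a center and the other is a leaf, so $d(x,y)\geq3$ forces $m=2$.
Take $\omega_1$ with $\beta$ in position $s$. If $s=t$, make the move which
leaves $\beta$ in place. If $s\neq t$, choose $\omega_1$ with $0$ in position
$t$ and make the $\beta$-move.
\end{proof}

Proposition~\ref{Prop_flower} and Lemma~\ref{Lemma_factor} say that
$(J_r)_{x,y}$ is $Q$-flexible for every $Q$ whenever $d(x,y)\geq3$. Together
with Theorem~\ref{Tm_flexible}, this proves our main result.

\begin{theorem}\label{Tm_main}
Let $\tilde G$ be a superposition of a cubic graph $G$ along an even subgraph,
in which every superedge has the form $(J_r)_{x,y}$ with $d(x,y)\geq3$. Then for
every cubic graph $Q$, each $Q$-coloring of $G$ extends to $\tilde G$.
\end{theorem}

For $Q=P_{10}$, this states that every normal $5$-edge-coloring of $G$ extends
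to $\tilde G$, and Theorem~\ref{Tm_SS} follows.

\section{Concluding remarks}

Applying Theorem~\ref{Tm_main} to the identity map of $E(G)$ gives
$G\prec\tilde G$, with no assumption on $G$. The preimage of a perfect matching
under a $G$-coloring is a perfect matching. Consequently, if $G$ has six perfect
matchings covering each edge twice, which is the property studied in \cite{LHZ},
then so does $\tilde G$. Unlike the derivation through Theorem~\ref{Tm_SS}, this
one does not require $G$ to have a Petersen coloring, a restriction which by
\cite{Goedgebeur,Putman} is a real one.

The distance condition in Proposition~\ref{Prop_flower} cannot be relaxed.
Indeed, suppose that $x$ and $y$ have a common neighbor $z$ and that $h\neq xz$.
A separating $2$-factor which avoids $h$ has $z$ on $C_x$, so the only
possibility for $h'$ is $yz$. This obstruction is present in every superedge
made from the Petersen graph, and for such superedges a normal
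$5$-edge-coloring of $G$ need not extend \cite{SS1}.

\end{document}
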